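\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ie}{{\rm i}}
\newcommand{\res}{{\rm res}}
\newcommand{\Gr}{{\rm Gr}_{\rm res}}
\newcommand{\Grr}{{\rm Gr}}
\newcommand{\U}{{\rm U}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\graph}{\operatorname{graph}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Bc}{{\mathcal B}}
\newcommand{\Dc}{{\mathcal D}}
\newcommand{\Ec}{{\mathcal E}}
\newcommand{\Hc}{{\mathcal H}}
\newcommand{\Oc}{{\mathcal O}}
\newcommand{\Rc}{{\mathcal R}}
\newcommand{\Sg}{{\mathfrak S}}
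\newcommand{\ug}{{\mathfrak u}}
\newcommand{\kg}{{\mathfrak k}}
\newcommand{\mg}{{\mathfrak m}}
\newcommand{\R}{{\mathbb R}}

\begin{document}

\title[The restricted Grassmannian and the Cayley transform]
{The restricted Grassmannian, the Cayley transform, and symplectic leaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Belti\c t\u a, Ratiu, and Tumpach:
the component $\Gr^0$ of the restricted Grassmannian is a strong symplectic
leaf in a Hilbert Lie-Poisson space whose characteristic distribution is
integrable. Both assertions are read off from a single chart, the Cayley
transform. The argument also shows that the leaf is a closed submanifold,
and it covers the other components and the second Lie-Poisson space
considered by these authors.
\end{abstract}

\maketitle

\section{Introduction}

This note gives an elementary proof that the components of the restricted
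Grassmannian are symplectic leaves of a Hilbert Lie-Poisson space.

The restricted Grassmannian $\Gr$ is an infinite-dimensional K\"ahler
manifold that underlies the geometry of loop groups \cite{PS90} and of
fermionic second quantization \cite{Wu01}. Banach Lie-Poisson spaces,
introduced in \cite{OR03}, are infinite-dimensional counterparts of the
duals of Lie algebras. The two subjects were linked by Belti\c t\u a, Ratiu,
and Tumpach \cite{BRT07}. Their main result concerns a central extension
$\tilde\ug_2$ of the Lie algebra of the Hilbert-Schmidt unitary
group~$\U_2$. It says that the characteristic distribution of $\tilde\ug_2$
is integrable, and that the component $\Gr^0$, with a multiple of its
K\"ahler form, is a strong symplectic leaf (Theorems 5.1 and~5.3 there).

Their proof draws on four outside sources. The isotropy groups are Lie
subgroups by the Harris-Kaup theorem \cite{HK77}. Transitivity of $\U_2$ on
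$\Gr^0$, known from \cite{SV78} and \cite{Ca85}, is derived from Ekeland's
version of the Hopf-Rinow theorem \cite{Ek78}. The identification of the
orbit with the Grassmannian rests on \cite{Wu01}, and its symplectic
structure on Theorems 7.3--7.5 in \cite{OR03}. Later, Andruchow and
Larotonda \cite{AL08} showed that the $\U_2$-orbit of a projection is an
embedded submanifold, by building local sections from polar decompositions
and applying a criterion of Raeburn. Pelletier \cite{Pe12} developed a
general integrability theory for distributions of this kind. Recently
Tahiri and Tumpach \cite{TT26} extended the realization of $\Gr$ as an
affine coadjoint orbit to the Schatten classes with $1\le p\le2$.
These developments leave room for the following question.

\begin{question}
Can the main result of \cite{BRT07} be obtained by a direct computation,
with none of these tools?
\end{question}

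We show that it can. The Cayley transform $c(X)=(1+X)(1-X)^{-1}$ turns each
nonlinear condition in the problem into a linear one (Lemma~\ref{cayley}).
The skew-Hermitian operators $X$ that \emph{commute} with a given operator
parametrize its isotropy group, and this gives integrability
(Theorem~\ref{integrable}). Those that \emph{anticommute} with a given
reflection parametrize the nearby reflections, and this parametrization is
exactly the graph chart that defines the manifold~$\Gr$. Hence the
embedding, the diffeomorphism with the orbit, and transitivity all come
from one formula (Proposition~\ref{reflections}). The symplectic form is
then a one-line trace computation (Theorem~\ref{main}). Besides textbook
operator theory, we use only the submersion theorem and the existence of
the quotient of a Banach Lie group by a Lie subgroup. Section~\ref{predual}
is not needed for the main result; it transfers the conclusion to the
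second Lie-Poisson space of \cite{BRT07}.

The individual ingredients are known, and our contribution is to observe
that they suffice. The relation between graphs and Cayley transforms,
formula~\eqref{graph} below, appears in Quillen's paper \cite{Qu88}.
Treating subspaces as reflections, and these as unitary operators, is the
method of \cite{PR87} and \cite{AL08}. The first step in the proof of
Proposition~\ref{reflections} is a standard fact, also proved in
\cite{TT26}. Absorbing the cocycle by a translation is a device found in
\cite{BRT07} and \cite{GO10}, and the invariant function in the proof of
Theorem~\ref{main} is of the same kind as the Casimirs in \cite{GO10}.

\begin{notation}
Let $\Hc=\Hc_+\oplus\Hc_-$ be an orthogonal decomposition of a separable
complex Hilbert space, with both summands infinite-dimensional and with
projections~$p_\pm$. A \emph{reflection} is a unitary operator whose square
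is~$1$. The reflections are the operators $\eps_W=2p_W-1$, where $p_W$ is
the orthogonal projection onto a closed subspace~$W$. We put
$\eps_+=p_+-p_-$ and $d=\ie\eps_+$.

We write $\Bc(\Hc)$, $\Sg_1$, and $\Sg_2$ for the bounded, trace class, and
Hilbert-Schmidt operators. The unitary operators in $1+\Sg_2$ form the
Hilbert Lie group $\U_2$, with Lie algebra
$\ug_2=\{A\in\Sg_2\mid A^*=-A\}$. This group is connected. Indeed, each
$u\in\U_2$ is diagonalizable, with eigenvalues $e^{\ie\theta_n}$ where
$|\theta_n|\le\pi$. Since $|\theta_n|\le\frac\pi2|e^{\ie\theta_n}-1|$, we
have $u=e^A$ with $A\in\ug_2$. The group $\U_\res$ consists of the unitary
operators $u$ with $[d,u]\in\Sg_2$.

The manifold $\Gr$ consists of the closed subspaces $W$ for which
$p_+\colon W\to\Hc_+$ is Fredholm and $p_-\colon W\to\Hc_-$ is
Hilbert-Schmidt. Its charts are the maps
\[
\Sg_2(W,W^\perp)\to\Gr,\quad x\mapsto\graph x\qquad(W\in\Gr),
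\]
see Section~7.1 in \cite{PS90}. We extend each such $x$ by zero
on~$W^\perp$. The connected component containing $\Hc_+$ is $\Gr^0$.
The K\"ahler form is
\[
\omega_{\Grr}(x,y)=2\im\Tr(x^*y),\qquad x,y\in\Sg_2(W,W^\perp)=T_W\Gr .
\]
It is $\U_\res$-invariant, because $u\in\U_\res$ acts in the charts by
$x\mapsto uxu^{-1}$.
\end{notation}

\section{The Cayley transform and the restricted Grassmannian}\label{chart}

In this section we identify $\Gr$ with a manifold of reflections.
Consider the open sets
\[
\Dc=\{X\in\Sg_2\mid 1-X\text{ is invertible}\},\qquad
\Ec=\{v\in1+\Sg_2\mid 1+v\text{ is invertible}\},
\]
and note that $\ug_2\subset\Dc$. The Cayley transform
\[
c\colon\Dc\to\Ec,\qquad c(X)=(1+X)(1-X)^{-1}=1+2X(1-X)^{-1},
\]
is a diffeomorphism, with inverse $v\mapsto(v-1)(v+1)^{-1}$.

\begin{lemma}\label{cayley}
Let $X\in\Dc$, let $a\in\Bc(\Hc)$, and let $\eps$ be a reflection. Then:
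\begin{itemize}
\item[{\rm(i)}] $c(X)$ is unitary if and only if $X^*=-X$;
\item[{\rm(ii)}] $c(X)$ commutes with $a$ if and only if $X$ does;
\item[{\rm(iii)}] $(c(X)\eps)^2=1$ if and only if $X\eps=-\eps X$.
\end{itemize}
\end{lemma}

\begin{proof}
For $X,Y\in\Dc$ we have
\[
c(X)c(Y)-1=2(1-X)^{-1}(X+Y)(1-Y)^{-1},
\]
so $c(X)c(Y)=1$ if and only if $X+Y=0$. Take $Y=X^*$ to get~(i), and
$Y=\eps X\eps$ to get~(iii). Assertion~(ii) follows from
$1+c(X)=2(1-X)^{-1}$.
\end{proof}

Let $\Rc$ be the set of reflections in the affine Hilbert space
$\eps_++\Sg_2$. It is closed, and $\U_2$ acts on it by conjugation.

\begin{proposition}\label{reflections}
The set $\Rc$ is a submanifold of $\eps_++\Sg_2$, and $W\mapsto\eps_W$ is a
diffeomorphism of $\Gr$ onto $\Rc$, with tangent map
$x\mapsto[x-x^*,\eps_W]$ at~$W$. The orbit maps $\U_2\to\Rc$ are
submersions, and the orbits are the connected components of~$\Rc$.
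\end{proposition}

\begin{proof}
We first check that $W\in\Gr$ if and only if $p_W-p_+\in\Sg_2$. If the
latter holds, then $p_-p_W=p_-(p_W-p_+)\in\Sg_2$, and $p_W|_{\Hc_+}$ inverts
$p_+|_W$ modulo compact operators. Conversely, if $W\in\Gr$, choose a
bounded $r\colon\Hc\to W$ such that $p_+r-p_+$ has finite rank. Up to finite
rank, $(1-p_W)p_+$ equals $(1-p_W)p_+r=-(1-p_W)p_-r$, which is
Hilbert-Schmidt. Hence $p_W-p_+=p_-p_W-p_+(1-p_W)\in\Sg_2$.
So $W\mapsto\eps_W$ is a bijection of $\Gr$ onto~$\Rc$.

Now fix $W\in\Gr$, write $\eps=\eps_W$, and put
\[
\mg=\{X\in\ug_2\mid X\eps=-\eps X\}=\{x-x^*\mid x\in\Sg_2(W,W^\perp)\}.
\]
The map $X\mapsto c(X)\eps$ is a diffeomorphism of $\Dc$ onto an open
neighborhood of $\eps$ in $\eps_++\Sg_2$. By Lemma~\ref{cayley}(i)
and~(iii), $c(X)\eps\in\Rc$ if and only if $X\in\mg$. Thus we have a
submanifold chart for $\Rc$ at~$\eps$. For $X=x-x^*\in\mg$,
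\[
c(X)\eps\,(1+X)=c(X)(1-X)\,\eps=(1+X)\,\eps .
\]
As $1+X$ is invertible, the fixed space of the reflection $c(X)\eps$ is
$(1+X)W=\graph x$. In other words,
\begin{equation}\label{graph}
\eps_{\graph x}=c(x-x^*)\,\eps_W .
\end{equation}
In these charts our bijection is the real linear isomorphism
$x\mapsto x-x^*$, so it is a diffeomorphism. The derivative of
\eqref{graph} at $0$ is $x\mapsto2X\eps=[X,\eps]$.

In particular $T_\eps\Rc=[\mg,\eps]$. The orbit map $u\mapsto u\eps u^{-1}$
has tangent map $A\mapsto[A,\eps]$ at~$1$, which is therefore onto
$T_\eps\Rc$. By equivariance, and since $\U_2$ is a Hilbert manifold, the
orbit map is a submersion. So the orbits are open. They are also connected
and they partition $\Rc$, hence they are its components.
\end{proof}

\begin{remark}
The usual description of $\Gr^0$ as the set where $p_+|_W$ has index zero
was not used, and it is easily recovered. The index is constant on each
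chart, because $p_+x$ is compact. If it is zero at $W$, then the mutually
orthogonal spaces $W\cap\Hc_-$ and $W^\perp\cap\Hc_+$ have the same finite
dimension. Let $u\in\U_2$ exchange them and be the identity on the
orthogonal complement of their sum. Then $p_+\colon uW\to\Hc_+$ is
bijective, so $uW$ lies in the chart at $\Hc_+$, and $W\in\Gr^0$.
\end{remark}

\section{The symplectic leaves of the central extension of $\ug_2$}\label{leaves}

We now recall the Poisson structure and prove the two parts of the main
result. The Hilbert Lie algebra $\tilde\ug_2=\ug_2\oplus\R$ has the bracket
\[
[(A,t),(B,t')]=([A,B],-s(A,B)),\qquad s(A,B)=\Tr(A[d,B])=-\Tr(d[A,B]).
\]
It is identified with its dual by the pairing
$\langle(\mu,\gamma),(A,t)\rangle=\Tr(\mu A)+\gamma t$. For smooth functions
$f$ and $g$, with partial derivatives $A=D_\mu f$ and $B=D_\mu g$ in $\ug_2$
at the point $(\mu,\gamma)$, the Lie-Poisson bracket is
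$\{f,g\}(\mu,\gamma)=\Tr(\mu[A,B])-\gamma s(A,B)$. Setting
$a:=\mu+\gamma d$, we can write it as
\begin{equation}\label{bracket}
\{f,g\}(\mu,\gamma)=\Tr(a[A,B])=\Tr(A[B,a]).
\end{equation}
So the Hamiltonian vector field of $g$, defined by $\xi_g(f)=\{f,g\}$, is
$\xi_g=([B,a],0)$.

We use $a$ as the coordinate on each hyperplane $\ug_2\oplus\{\gamma\}$,
which thereby becomes $\gamma d+\ug_2$. The \emph{characteristic subspace}
at $a$, that is, the set of values of the Hamiltonian vector fields, is
then $[\ug_2,a]$. The \emph{affine coadjoint action}
\begin{equation}\label{action}
u\cdot(\mu,\gamma)=\bigl(u\mu u^{-1}+\gamma(udu^{-1}-d),\,\gamma\bigr),
\qquad u\in\U_2,
\end{equation}
is simply $a\mapsto uau^{-1}$. Its orbits are denoted by
$\Oc_{(\mu,\gamma)}$.

\begin{definition}
An \emph{integral manifold} is a connected Banach manifold with a smooth
injection into the Poisson space, such that each tangent map is a bijection
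onto the characteristic subspace. The characteristic distribution is
\emph{integrable} if every point lies on an integral manifold. A
\emph{symplectic form} on an integral manifold is a closed, weakly
nondegenerate $2$-form $\omega$ with $\omega(\xi_f,\xi_g)=\{f,g\}$.
A maximal integral manifold with such a form is a \emph{symplectic leaf}.
It is \emph{strong} if $\omega$ identifies each tangent space with its dual.
\end{definition}

We need one standard fact (Proposition~11 in Chapter~III, \S1, no.~6 of
\cite{Bo89}). Let $K$ be a Lie subgroup of a Banach Lie group $G$, that is,
a subgroup which is a submanifold with complemented tangent space. Then
$G/K$ has a unique manifold structure for which $G\to G/K$ is a submersion,
and the kernel of the tangent map at $u\in G$ is $T_u(uK)$.

\begin{theorem}\label{integrable}
Every isotropy group of the action \eqref{action} is a Lie subgroup
of~$\U_2$. Every orbit, with its quotient manifold structure, is an integral
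manifold and carries a symplectic form~$\omega$. In particular, the
characteristic distribution of $\tilde\ug_2$ is integrable.
\end{theorem}

\begin{proof}
Let $K$ be the isotropy group of $a$, and let
$\kg=\{A\in\ug_2\mid[A,a]=0\}$. By Lemma~\ref{cayley}(i) and~(ii), the chart
$c\colon\ug_2\to\U_2\cap\Ec$ maps $\kg$ onto $K\cap\Ec$. Since $\kg$ has an
orthogonal complement, $K$ is a Lie subgroup with Lie algebra~$\kg$. The
tangent map of $\pi(u)=uau^{-1}$ at $u$ is $uA\mapsto u[A,a]u^{-1}$, with
kernel $u\kg$ and range $[\ug_2,\pi(u)]$. Hence $\pi$ makes $\U_2/K$ an
integral manifold.

At a point $b$ of the orbit, define the Kirillov-Kostant-Souriau form by
\begin{equation}\label{kks}
\omega_b([A,b],[B,b])=\Tr(b[A,B])=\Tr(A[B,b]),\qquad A,B\in\ug_2 .
\end{equation}
This expression depends on $B$ only through $[B,b]$ and is skew-symmetric,
so $\omega_b$ is well defined. It vanishes for all $A$ only if $[B,b]=0$,
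and \eqref{bracket} gives $\omega(\xi_f,\xi_g)=\{f,g\}$. Finally,
$\pi^*\omega$ is the left-invariant form on $\U_2$ with value $\Tr(a[A,B])$
at~$1$, which is closed by the Jacobi identity. As $\U_2\to\U_2/K$ has
smooth local sections, $\omega$ is smooth and closed.
\end{proof}

\begin{theorem}\label{main}
For every $\gamma\ne0$, the map
\[
\Phi_\gamma\colon\Gr\to\tilde\ug_2,\qquad
W\mapsto\bigl(2\ie\gamma(p_W-p_+),\,\gamma\bigr),
\]
is a diffeomorphism onto a closed submanifold. It maps each component of
$\Gr$ diffeomorphically onto an affine coadjoint orbit of $\U_2$, and in
particular $\Gr^0$ onto $\Oc_{(0,\gamma)}$. These orbits are strong
symplectic leaves, and
\[
\Phi_\gamma^*\omega=2\gamma\,\omega_{\Grr}=\frac\gamma2\,\Omega_{\Grr},
\]
where $\Omega_{\Grr}=4\omega_{\Grr}$ is the $\U_\res$-invariant form whose
value at $\Hc_+$ is $(x,y)\mapsto-2s(x-x^*,y-y^*)$.
\end{theorem}

\begin{proof}
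In the coordinate $a$ we have $\Phi_\gamma(W)=\ie\gamma\eps_W$. By
Proposition~\ref{reflections}, $\Phi_\gamma$ is a diffeomorphism onto the
closed submanifold $\ie\gamma\Rc$, whose components are orbits. The orbit
maps are submersions onto these components, so the submanifold structure is
the quotient structure. Also $\Phi_\gamma(\Hc_+)=(0,\gamma)$.

Let $a=\ie\gamma\eps_W$, let $x,y\in\Sg_2(W,W^\perp)$, and put $X=x-x^*$ and
$Y=y-y^*$. The tangent map of $\Phi_\gamma$ sends $x$ to $[X,a]$ and $y$ to
$[Y,a]=2\ie\gamma Y\eps_W$. Since $XY\eps_W=xy^*-x^*y$, formula~\eqref{kks}
gives
\begin{equation}\label{form}
(\Phi_\gamma^*\omega)(x,y)=\Tr(X[Y,a])
=2\ie\gamma\Tr(xy^*-x^*y)=4\gamma\im\Tr(x^*y).
\end{equation}
This is $2\gamma\,\omega_{\Grr}(x,y)$. It is a nonzero multiple of the
imaginary part of the scalar product of $\Sg_2(W,W^\perp)$, so it is
strongly nondegenerate by the Riesz theorem. For $W=\Hc_+$ and $\gamma=1$,
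\eqref{form} reads $-s(X,Y)=2\omega_{\Grr}(x,y)$, whence
$\Omega_{\Grr}=4\omega_{\Grr}$.

It remains to prove maximality. The operator
$a^2+\gamma^2=\mu^2+\gamma(\mu d+d\mu)$ is Hilbert-Schmidt, so
\[
C(\mu,\gamma)=\Vert a^2+\gamma^2\Vert_2^2
\]
is a smooth function on $\tilde\ug_2$. It is invariant under conjugation
of~$a$. Thus the differentials of $C$ and of $\gamma$ vanish on the
characteristic subspaces, and both functions are constant on every integral
manifold. The zero set of $C$ in $\gamma d+\ug_2$ is exactly $\ie\gamma\Rc$.
An integral manifold that meets a component of $\ie\gamma\Rc$ therefore lies
in $\ie\gamma\Rc$ and, being connected, in that component.
\end{proof}

\begin{remark}
Two conventions in the June 2006 version of \cite{BRT07} call for comment.
The K\"ahler form is described there both as $\omega_{\Grr}$ and as
$\Omega_{\Grr}$. By \eqref{form} these differ by a factor~$4$, and the
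constant $\gamma/2$ stated there is the one for $\Omega_{\Grr}$. Also, the
sign of the term $\gamma(udu^{-1}-d)$ in \eqref{action} is forced by
\eqref{bracket}. It agrees with the formula for $\Phi_\gamma$ and with the
proof of Theorem~2.13 there, while Proposition~2.9 there displays the
opposite sign.
\end{remark}

\begin{remark}
Every orbit in Theorem~\ref{integrable} is precisely the set reached from
any one of its points along Hamiltonian trajectories. Indeed, a trajectory
satisfies $\dot a=[B(t),a]$ with $B(t)\in\ug_2$ continuous. The solution of
$\dot u=B(t)u$, $u(0)=1$, lies in $\U_2$, and $u^{-1}au$ is constant.
Conversely, $t\mapsto e^{tB}ae^{-tB}$ is a trajectory of a linear function,
and every element of $\U_2$ is an exponential.
\end{remark}

\section{The predual of the central extension of $\ug_\res$}\label{predual}

Here we deduce the companion result, Theorem~2.13 in \cite{BRT07}. Let
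$\Bc_\res$ be the algebra of bounded operators $A$ with $[d,A]\in\Sg_2$, and
let $\ug_\res$ be its skew-Hermitian part. Let $\Sg_{1,2}$ be the Banach
space of Hilbert-Schmidt operators whose diagonal blocks relative to
$\Hc_+\oplus\Hc_-$ are trace class, and let $\Tr_\res$ be the sum of the
traces of these blocks. Block multiplication shows that $\Sg_{1,2}$ is an
ideal of $\Bc_\res$ and that $\Tr_\res(\rho A)=\Tr_\res(A\rho)$ for
$\rho\in\Sg_{1,2}$ and $A\in\Bc_\res$ (see also \cite{GO10}).

The Lie-Poisson space in question is
$(\tilde\ug_\res)_*=(\ug_2\cap\Sg_{1,2})\oplus\R$. Its bracket is defined as
in Section~\ref{leaves}, with $\Tr_\res$ in place of $\Tr$, with
$s(A,B)=\Tr_\res(A[d,B])$, and with the derivatives $A,B$ in $\ug_\res$.
Thus $\{f,g\}=\Tr_\res(A[B,a])$, and the characteristic subspace at $a$ is
$[\ug_\res,a]$. The group $\U_\res$ acts by~\eqref{action}.

\begin{theorem}
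For every $\gamma\ne0$, the map $\Phi_\gamma$ embeds $\Gr$ in
$(\tilde\ug_\res)_*$ as the $\U_\res$-orbit of $(0,\gamma)$. The components
of this orbit are strong symplectic leaves, and their symplectic forms pull
back to $2\gamma\,\omega_{\Grr}=(\gamma/2)\,\Omega_{\Grr}$.
\end{theorem}

\begin{proof}
Let $\eps=\eps_++\delta\in\Rc$. The equation $\eps^2=1$ says that
$\eps_+\delta+\delta\eps_+=-\delta^2$. So the block diagonal part of
$\delta$ is $-\frac12\eps_+\delta^2$, a smooth $\Sg_1$-valued function of
$\delta\in\Sg_2$. Hence $\Phi_\gamma$ is smooth as a map into
$(\tilde\ug_\res)_*$. It is an embedding, because its composition with the
continuous linear inclusion into $\tilde\ug_2$ is one.

Let $a=\ie\gamma\eps$, and let $\mg$ be as in Section~\ref{chart}. For
$A\in\ug_\res$, the operator $X=\frac12[A,\eps]\eps$ belongs to $\mg$ and
satisfies $[X,a]=[A,a]$. So the characteristic subspace is the tangent space
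$[\mg,a]$. Since $\Tr_\res(A[B,a])$ is skew-symmetric, it depends only on
$[A,a]$ and $[B,a]$. We may therefore compute it with $A,B\in\mg$, and we
recover the form~\eqref{form}. The function $C$ is $\U_\res$-invariant, so
maximality follows as before.

Finally, for unitary $u$ we have $u\eps_+u^{-1}-\eps_+=[u,\eps_+]u^{-1}$, so
$u\eps_+u^{-1}\in\Rc$ if and only if $u\in\U_\res$. Every $\eps\in\Rc$ has
the form $u\eps_+u^{-1}$, because both of its eigenspaces are
infinite-dimensional. Thus $\ie\gamma\Rc$ is the $\U_\res$-orbit of
$\gamma d$. The tangent map $A\mapsto[A,a]$ of the orbit map restricts to an
isomorphism of $\mg$ onto the tangent space. So the orbit map is a
submersion, and the manifold structure is again the quotient structure.
\end{proof}

\begin{remark}
Proposition~5.2 in \cite{BRT07}, the transitivity of
$\U_{1,2}=\U_2\cap(1+\Sg_{1,2})$ on $\Gr^0$, also follows. For $X\in\mg$ we
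have $\eps_+X+X\eps_+=-(\delta X+X\delta)\in\Sg_1$, so $X\in\Sg_{1,2}$ and
$e^X\in\U_{1,2}$. The map $\mg\to\Rc$, $X\mapsto e^X\eps e^{-X}$, is a local
diffeomorphism at~$0$. Hence the $\U_{1,2}$-orbits are open, and each
component of $\Rc$ is a single orbit.
\end{remark}

\end{document}
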